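# Prewetting transitions of noble gases on alkali metal surfaces up to the bulk critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically which van der Waals substrates are wetted before the bulk critical temperature $T_c$ is reached, using the near-critical limit of the mean-field Density Functional employed for Ar and Ne on alkali metals. The van der Waals coefficient $C_3$ has a threshold, fixed by the bulk fluid alone, above which wetting occurs however shallow the adsorption well. Ne/Li lies above this threshold. Below it the well depth $D$ must exceed a value $D_c$, and $T_c-T_w$ vanishes as a power of $D-D_c$ whose exponent varies continuously with $C_3$. For shallower wells the contact angle tends at $T_c$ to an obtuse value which is independent of the well. Prewetting is shown to accompany each wetting transition, however close to $T_c$.

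## I. INTRODUCTION

First-order wetting transitions, and the prewetting lines attached to them, were predicted in 1977 [1,2] and later observed for He and H$_2$ on the heavy alkali metals [3]. For the classical noble gases these surfaces are so weakly attractive that the wetting temperature $T_w$ is pushed towards $T_c$. Ne wets Rb only within 2% of $T_c$, and was not seen to wet Cs at all [4].

Ancilotto and Toigo [5] combined a Density Functional (DF) with the *ab initio* potentials of Ref. [6]. They found prewetting for Ar and Ne on Li and Na, and wetting of Rb by Ne at $0.99\,T_c$. Monte Carlo (MC) simulations confirmed the transition for Ar/Li, but not for Ne/Li [7,8]. A later DF study reported that the transition of Ne/Cs disappears when the well is made about 9% shallower [9]. Sartarelli and coworkers [10] refined the functional and resolved the prewetting line of Ne/Rb. These calculations treat one potential and one temperature at a time, so they cannot tell whether a transition is absent or merely very close to $T_c$.

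General theory gives a partial answer. With short-range forces, either wetting or drying precedes the critical point, and in mean-field theory $T_c-T_w$ is quadratic in the surface field [1,11]. A weak long-range force which opposes the short-range one can prevent both [12,13]. Surface phase diagrams have recently been computed for several combinations of force ranges [14] and extended analytically to $T_c$ [15]. There the transition lines were found to converge to an ordinary surface critical point, and critical-point wetting has been described as necessary when wall-fluid and fluid-fluid forces are both long ranged [16]. It has also long been known that a $z^{-3}$ potential is marginal in the mean-field theory of critical adsorption [17].

In this paper we treat the marginal tail at arbitrary strength, with the well depth as an independent parameter. We obtain a necessary and sufficient condition for wetting near $T_c$, the laws by which $T_w$ approaches $T_c$, and the behavior of the contact angle when wetting fails. The resulting threshold in $C_3$, the continuously varying exponent and the limiting angle have not, to our knowledge, been reported before. They are absent for a weak tail, but we shall see in Section III that the tails of the alkali metals are not weak.

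## II. ANALYTICAL METHOD

We start from the functional of Ref. [5],

$$F[\rho]=F_{HS}[\rho]+\frac12\iint\rho(\mathbf r)\rho(\mathbf r')\,u_a(|\mathbf r-\mathbf r'|)\,d\mathbf r\,d\mathbf r'+\int\rho\,V_s\,d\mathbf r .\tag{1}$$

$F_{HS}$ is the non-local functional of Kierlik and Rosinberg [18] for hard spheres of diameter $d$. The attraction vanishes for $r\le\lambda^{1/6}d$, and at larger distances it is

$$u_a(r)=4\epsilon_{LJ}\left[\lambda(d/r)^{12}-(d/r)^6\right].\tag{2}$$

We hold $d$ and $\lambda$ fixed near $T_c$. The substrate potential has a well of depth $D$ and a tail $V_s=-C_3/z^3+O(z^{-4})$.

Let $t=1-T/T_c$ be small, and let $\Delta\mu$ be the chemical potential measured from coexistence. For $z\gg d$ the deviation $n=\rho-\rho_c$ is small and slowly varying. The grand potential density can then be expanded as

$$\frac K2 n'^2-\frac{\alpha t}{2}n^2+\frac b4n^4-\Delta\mu\,n-\frac{C_3-C_0}{z^3}\,n ,\tag{3}$$

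where $\alpha=-\int u_a\,d\mathbf r$ and

$$K=\frac16\int r^2\left[k_BT_c\,c_{HS}(r)-u_a(r)\right]d\mathbf r,\qquad b=\frac16\mu_{HS}'''(\rho_c),\qquad C_0=\frac\pi6\rho_cC_6 .\tag{4}$$

Here $c_{HS}$ and $\mu_{HS}$ are the direct correlation function and the chemical potential of the hard spheres, and $C_6=4\epsilon_{LJ}d^6$. The term $C_0/z^3$ accounts for the fluid missing from the half-space occupied by the solid.

The small parameter of the expansion is $\zeta=d/z+t^{1/2}$. One has $n\sim\zeta$, and each derivative brings another factor $\zeta$. Every term kept in Eq. (3), including the tail, then enters the Euler equation at order $\zeta^3$. The omitted terms enter at order $\zeta^4$, up to a logarithm. They are the higher powers of $n$, the density dependence of $K$, the $|k|^3$ term in the Fourier transform of $u_a$, and fields decaying as $z^{-4}$. For very thick films they replace $\rho_c$ by the liquid density in $C_0$ [19], a relative change of order $t^{1/2}$.

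The region $z<z_1$, with $z_1\gg d$ fixed, is not expanded. As in Cahn's theory [1], we represent it by a free energy $g$ which depends on the density at $z_1$. We set $x=z/z_1$ and $n=Am/z_1$, with $A=(2K/b)^{1/2}$. In units of $KA^2/z_1^3$ the surface free energy is

$$E[m]=g(m(1))+\int_1^\infty\left[\tfrac12m'^2+W(m)-\frac{\kappa m}{x^3}\right]dx .\tag{5}$$

Here $W=\frac12(m^2-\tau^2)^2+hm+\text{const}$, the constant is chosen so that $\min W=0$, and

$$\kappa=\frac{C_3-C_0}{KA},\qquad \tau^2=\frac{\alpha z_1^2}{2K}\,t,\qquad h=-\frac{z_1^3\,\Delta\mu}{KA}.\tag{6}$$

Note that $\kappa$ does not depend on $z_1$. The Euler equation is

$$m''=2m^3-2\tau^2m+h-\kappa/x^3,\qquad m'(1)=g'(m(1)).\tag{7}$$

We do not need the explicit form of $g$. We assume that it is smooth and convex, so that the first layers have no transition of their own at $T_c$. We also assume that a deeper well favors a higher density, $\partial g'/\partial D<0$. The dependence of $g$ on temperature is $O(\tau^2)$ and is dropped, since it only adds to the error term in Eq. (18) below.

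The passage from Eq. (1) to Eq. (5) is the usual gradient expansion, controlled by the power counting above and not by rigorous error bounds. The results of Section III are proved for Eq. (5). We take $\kappa>0$, as is the case for the alkali metals, and $0\le\tau\le1$, $0\le h\le\tau^3$. The constants in our estimates are uniform for bounded $D$ and for $\kappa$ in a compact interval of positive values, unless a limit is specified.

Two elementary facts will be needed. The first is that every solution of Eq. (7) which tends to a bulk phase, whether stable or not, obeys

$$|m|\le B\,(x^{-1}+\tau),\qquad m'=O\big((x^{-1}+\tau)^2\big).\tag{8}$$

To see this, suppose that $m$ touches $B(x^{-1}+\tau)$ from below, with $B$ large. A contact at an interior point requires $m''\le2B/x^3$, whereas Eq. (7) gives $m''\ge(2B^3-2B-\kappa-1)(x^{-1}+\tau)^3$. A contact at $x=1$ requires $g'(0)\le m'(1)\le-B$. Both are impossible. The lower bound is obtained in the same way, and for $\tau=0$ one lets the constant part of the barrier tend to zero. The bound on $m'$ follows by interpolation between $m$ and $m''$.

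The second fact concerns the surface tensions $\gamma_{sv}$ and $\gamma_{sl}$. These are the infima of $E$ at $h=0$ with $m(\infty)=-\tau$ and $+\tau$, respectively. The contact angle is given by $\gamma_{sv}-\gamma_{sl}=\gamma_{lv}\cos\theta$, with $\gamma_{lv}=4\tau^3/3$. A minimizing sequence has a local limit of finite energy. If this limit ends in the prescribed phase, it is a minimizer. If it does not, a complete interface has escaped to infinity. Therefore *each infimum is attained unless it equals the other one plus $\gamma_{lv}$*. We call the surface *wet* when $\gamma_{sv}$ is not attained, in which case $\theta=0$.

## III. RESULTS AND DISCUSSION

The phase diagram is governed by the cubic

$$P(w)=\kappa+2w-2w^3 .\tag{9}$$

It always has one root $w_+>1$. For $\kappa<\kappa^*=4/(3\sqrt3)$ it also has two negative roots, $w_-<-1/\sqrt3<w_0<0$, which merge at $\kappa=\kappa^*$. Let $u_c$ be the value of $m(1)$ at the bulk critical point. It increases with $D$, and we define $D_c$ by $u_c=w_0$. Our results are the following.

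**(A)** The surface is wet at all temperatures sufficiently close to $T_c$ if and only if either $\kappa>\kappa^*$, or $\kappa\le\kappa^*$ and $u_c>w_0$. In particular it is wet, whatever the well, when

$$C_3>C^*=\frac\pi6\rho_cC_6+\left(\frac{32K^3}{27\,b}\right)^{1/2}.\tag{10}$$

**(B)** Every wetting transition is of first order and is accompanied by prewetting transitions. Complete drying never occurs.

**(C)** Let $T_w$ be the wetting temperature nearest to $T_c$. For $\kappa<\kappa^*$ and $D\to D_c^+$,

$$T_c-T_w\asymp(D-D_c)^{2/y},\qquad y=\tfrac12\left(3-\sqrt{1+24w_0^2}\right),\tag{11}$$

where $\asymp$ means that the ratio of the two sides stays between positive constants. For a fixed $g$ such that $u_c<-1/\sqrt3$ at $\kappa^*$, and for $\kappa\to\kappa^{*+}$,

$$\ln\frac{T_c}{T_c-T_w}=\frac{6\pi\,[1+o(1)]}{\left[2\sqrt3\,(\kappa-\kappa^*)\right]^{1/2}} .\tag{12}$$

**(D)** If $\kappa\le\kappa^*$ and $u_c<w_0$, the contact angle has a limit $\theta_c(\kappa)$ at $T_c$. This limit is independent of $g$, is nonincreasing in $\kappa$, and satisfies $\pi/2<\theta_c<\pi$. It therefore jumps from an obtuse value to zero when $C_3$ crosses $C^*$.

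We begin the proofs with the profile at the critical point, $\tau=h=0$, where Eq. (5) is strictly convex. For each $u$ there is a unique decaying solution $m_u$ of the differential equation with $m_u(1)=u$. It obeys Eq. (8), and we write $Q(u)=-m_u'(1)$.

The ratio $\psi=(m_u-m_v)/(u-v)$ solves $\psi''=q\psi$, with $q=2(m_u^2+m_um_v+m_v^2)\ge0$. Hence $0\le\psi\le1$, and $-\psi'(1)$ is the minimum of $\int(\psi'^2+q\psi^2)\,dx$ at $\psi(1)=1$. When $q$ is replaced by $\tilde q$, this minimum changes by at most $\int|q-\tilde q|\,dx$. Letting $v\to u$ gives

$$Q'(u)=\min_{\psi(1)=1}\int_1^\infty\left(\psi'^2+6m_u^2\psi^2\right)dx>0 .\tag{13}$$

The same estimate shows that $Q'$ is continuous in $(u,\kappa)$. Since $|m_u-m_v|$ is at most $|u-v|$ and is also $O(1/x)$, it further gives $Q'(u)-Q'(v)=O(|u-v|^{1/2})$.

We now introduce $w=xm$ and $s=\ln x$. At $h=0$, Eq. (7) becomes

$$w_{ss}-3w_s+P(w)=-2\tau^2x^2w .\tag{14}$$

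For $\tau=0$ the equation is scale invariant, so that $x^2m'=-Q(xm)$ at every $x$. The critical profile $w_c$ therefore obeys a first-order equation. Inserting this equation into Eq. (14) we find

$$\frac{dw_c}{ds}=\beta(w_c),\qquad \beta(w)\equiv w-Q(w)=\frac{P(w)}{2+Q'(w)} .\tag{15}$$

The initial value $u_c$ is the unique root of $g'(u)+Q(u)=0$, and $du_c/dD>0$.

By Eq. (15), $\beta$ has the sign of $P$. If $\kappa\le\kappa^*$ and $u_c<w_0$, then $w_c\to w_-$ and the critical fluid is depleted at all distances. If $\kappa>\kappa^*$ or $u_c>w_0$, then $w_c\to w_+$. In that case the depleted layer ends at a finite distance $x_0$, given by

$$\ln x_0=\int_{u_c}^0\frac{2+Q'(w)}{P(w)}\,dw ,\tag{16}$$

with $x_0=1$ if $u_c\ge0$.

Next we show that below $T_c$ all profiles at coexistence follow the critical one out to the correlation length. Let $e=w_s-\beta(w)$. Equations (14) and (15) give

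$$e_s=\left[2+Q'(w)\right]e-2\tau^2x^2w .\tag{17}$$

By Eq. (8), $w$ and $e$ are bounded for $x\le1/\tau$, and there $Q'(w)$ exceeds a positive constant. Integrating Eq. (17) backwards from $x=1/\tau$ then yields $e=O(\tau^2x^2)$.

The boundary condition reads $g'(w)+Q(w)=e$ at $x=1$, so that $w=u_c+O(\tau^2)$ there. Since $\beta'=1-Q'<1$, we also have $d|w-w_c|/ds\le|w-w_c|+|e|$. Therefore

$$w(x)-w_c(x)=O(\tau^2x^2)\qquad\text{for }1\le x\le1/\tau .\tag{18}$$

We can now establish wetting. Consider a solution at $h=0$ which ends in the vapor, and define

$$I=\tfrac12m'^2-W(m)+\frac{\kappa(m-\tau)}{x^3},\qquad\text{so that}\qquad I'=\frac{3\kappa(\tau-m)}{x^4}.\tag{19}$$

If $m$ reached the value $\tau$, then $I\ge0$ at the last such point, and $I$ would increase strictly from there on. This contradicts $I(\infty)=0$. *A finite film at coexistence thus has $m<\tau$ everywhere*, that is, $w<\tau x$.

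Suppose that $x_0$ is finite. Since $P\ge\kappa$ on $[0,1]$, we have $w_c\ge1$ at some $x_+=O(x_0)$. If $\tau x_+\le1$, a finite film must then satisfy $1-O(\tau^2x_+^2)<\tau x_+$, by Eq. (18). Hence there is a constant $c_1>0$ such that no finite film exists, not even a metastable one, for $\tau<c_1/x_0$. This proves the "if" part of (A).

For $\kappa>\kappa^*$ the assumptions on $g$ can be dispensed with. The barrier $B[(x-1)^{-1}+\tau]$ bounds $w$ for $2\le x\le1/\tau$ without any boundary condition. The equation $w_s=\beta(w)+O(\tau^2x^2)$ then carries $w$ to 1 within a bounded distance, for small $\tau$.

We turn to (B). The underlying mechanism, a barrier created by the van der Waals tail, is familiar from interface-potential theory [13,20]. Here we need bounds which are uniform up to $T_c$. In the following estimates we measure $m$ in units of $\tau$, $x$ in units of $1/\tau$, and $h$ and $E$ in units of $\tau^3$. This sets $\tau=1$ in the integrand and moves the boundary to $x=\tau$.

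Let $m$ be a minimizer which ends in the vapor, of density $m_b$. We define its thickness $\ell$ as the last point at which $m\ge-1/2$, or zero if there is none. Put $\Phi(m)=\int_{m_b}^m\sqrt{2W}\,dm$. Compare $m$ with the profile which equals it up to $X\ge1$ and then relaxes to $m_b$ with $|m'|=\sqrt{2W}$. This gives

$$\int_X^\infty\left|\frac{d\Phi(m)}{dx}\right|dx\le\int_X^\infty\left(\tfrac12m'^2+W\right)dx\le|\Phi(m(X))|+O(X^{-2}).\tag{20}$$

Applied at every point beyond $X$, Eq. (20) shows that the positive part of $\Phi(m)$ can rise by at most $O(X^{-2})$ there. Fix $X$ large. Then $m\ge-3/4$ on $[X,\ell]$, and $m\ge1/2$ between $X$ and any later point where $m\ge3/4$. Moreover $W\ge\frac12(m^2-1)^2+h(m+1)$, so Eq. (20) bounds the total length beyond $X$ over which $|m|\le3/4$. It follows that $m\ge1/2$ on $[X,\ell-c]$ for a constant $c$, and that $\ell=O(1/h)$ when $h>0$.

At $h=0$ the function $v=1-m$ is positive. On $[X,\ell-c]$ it obeys $v\le1/2$ and $v''\ge v+\kappa/\ell^3$. At the midpoint of this interval,

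$$\frac{\kappa}{\ell^3}<v+\frac{\kappa}{\ell^3}\le\frac{1/2+\kappa}{\cosh[(\ell-c-X)/2]},$$

which is false for large $\ell$. *An equilibrium film at coexistence thus has $\ell<L$, with $L$ independent of $\tau$.*

Beyond $\ell$, the difference $m-m_b$ satisfies $(m-m_b)''=q\,(m-m_b)-\kappa/x^3$ with $q\ge3/2$. For bounded $\ell$ this gives, uniformly,

$$m-m_b=O(x^{-3}).\tag{21}$$

Consequently, if the parameters $(\tau,h)$ converge, with $\tau$ staying away from zero, minimizers of bounded thickness have a subsequence converging uniformly to a minimizer. This has two consequences. On a wet surface, $\ell\to\infty$ as $h\to0$. Also, the non-wet temperatures form a closed set, so the film is still finite at a wetting point $\tau_w$. The transition is therefore of first order.

To obtain prewetting, note that minimizers $m_1,m_2$ at $h_1>h_2$ are ordered, $m_1\le m_2$. Otherwise, replacing them by $\min(m_1,m_2)$ and $\max(m_1,m_2)$ would lower the sum of their energies by $(h_1-h_2)\int(m_1-m_2)_+dx$.

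Now choose any $L'>L$. By the convergence just established, no minimizer has $L\le\ell\le L'$ in some neighborhood of $(\tau_w,0)$. Fix a small $h_0>0$ in this neighborhood. By the ordering, all minimizers at $(\tau_w,h_0)$ have $\ell<L$, and by convergence the same holds for $\tau$ near $\tau_w$. If such a $\tau$ is wet, $\ell$ diverges as $h$ decreases to zero. It must then jump across $[L,L']$ at some $h_{pw}\in(0,h_0]$, and the coverage jumps by at least $L'-L-c$. Since $h_0$ and $L'$ are arbitrary, $h_{pw}\to0$ and the jump diverges as $\tau\to\tau_w$.

Drying is excluded by a trial profile. On a wet surface there is nothing to prove. Otherwise, follow the wall-vapor minimizer up to a large $X$, and join it linearly on $[X,X+1]$ to $\tanh(x-2X)$. Equation (21) gives

$$\gamma_{sl}\le\gamma_{sv}+\frac43-\frac{\kappa}{8X^2}+O(X^{-5}).\tag{22}$$

Thus $\theta$ stays away from $\pi$ uniformly in $\tau$, and the wall-liquid minimizer always exists. This completes (B).

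The remaining statements require a proof of partial wetting. Write $m=\varphi-p$, with $p=a/x$ and $a>0$. Up to a total derivative and terms independent of $\varphi$, the integrand of Eq. (5) at $h=0$ is exactly

$$\tfrac12\varphi'^2+U(\varphi)-\frac{P(-a)\,\varphi}{x^3},\qquad U(\varphi)=\tfrac12\left(\varphi^2-1-2p\varphi\right)^2+p^2\varphi^2 .\tag{23}$$

We turn the wall-liquid minimizer into a wall-vapor trial profile by the map $f(\varphi)=\varphi$ for $\varphi\le0$, and $f(\varphi)=-\min(\varphi,1)$ for $\varphi>0$. This does not increase $|\varphi'|$. For $0\le\varphi\le1$ one has $U(-\varphi)\le U(\varphi)$. For $\varphi>1$ one has $U(-1)=3p^2$, $U(\varphi)\ge p^2$, and

$$U(\varphi)-U(-1)=(\varphi^2-1)\left[\tfrac12(\varphi-2p)^2+p^2-\tfrac12\right].$$

The map can therefore raise $U$ only where $x>\sqrt2\,a$, and there by at most $2p^2$. The integral of this excess is $\sqrt2\,a$.

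Suppose that $\tau\le\varepsilon\ll1$ and that $w_c\le-a+\varepsilon^2$ on $[\varepsilon,2\varepsilon]$. By Eq. (18), $\varphi\le O(\varepsilon)$ on this interval. If $\varphi\le0$ at one of its points, we apply $f$ from that point on, at no extra cost. Otherwise we join $\varphi(\varepsilon)$ to $f(\varphi(2\varepsilon))$ by a straight line. On this line $\varphi'$ and $U$ are bounded, so the cost is $O(\varepsilon)$. In both cases the profile near the wall is untouched. Bounding the last term of the integrand by Eq. (8), we obtain

$$\gamma_{sv}-\gamma_{sl}\le\sqrt2\,a+O(\varepsilon)+O\big(|P(-a)|/\varepsilon^3\big).\tag{24}$$

For $a\le1/\sqrt3$ the first term is below $0.82$, whereas $\gamma_{lv}=4/3$. Wetting is thus partial if $\varepsilon$, and then $P(-a)$, are small enough. For $\kappa\le\kappa^*$ we choose $a=-w_0$, so that $P(-a)=0$. If $u_c\le w_0$, the condition on $w_c$ holds for every $\tau\le\varepsilon$. This completes (A).

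For (C) we keep $a=-w_0$ when $\kappa<\kappa^*$, and take $a=1/\sqrt3$ when $\kappa$ is slightly above $\kappa^*$. In both cases $w_c$ passes from $-a+\varepsilon^2$ to zero in a bounded interval of $s$. Equation (24) therefore gives partial wetting for $c_2/x_0\le\tau\le\varepsilon$, with a constant $c_2$. Since the surface is wet for $\tau<c_1/x_0$, we have for large $x_0$

$$c_1/x_0\le\tau_w\le c_2/x_0 .\tag{25}$$

In words, *the surface is wetted when the bulk correlation length reaches the width of the layer which is depleted at the critical point.*

It remains to evaluate Eq. (16). For $m_u=w_0/x$ the minimizer in Eq. (13) is a power of $x$, which gives $Q'(w_0)=\frac12(\sqrt{1+24w_0^2}-1)$. Hence

$$\beta(w)=y\,(w-w_0)+O(|w-w_0|^{3/2}),$$

and $x_0\asymp(D-D_c)^{-1/y}$. Since $T_c-T_w\propto\tau_w^2$, this is Eq. (11).

For $\kappa\to\kappa^{*+}$ the integral is dominated by $w\simeq-1/\sqrt3$. There $Q'\to1$ and $P\simeq\kappa-\kappa^*+2\sqrt3\,(w+1/\sqrt3)^2$. This gives $\ln x_0\simeq3\pi[2\sqrt3(\kappa-\kappa^*)]^{-1/2}$, and Eq. (12) follows. Singularities of this form are the known signature of two merging fixed points [21].

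To prove (D) we take $a=-w_-$. For fixed $\varepsilon$ and $\tau\to0$, Eq. (18) shows that both minimizers have $\varphi=O(\varepsilon)$ on $[\varepsilon/2,2\varepsilon]$. Imposing $\varphi(\varepsilon)=0$ by linear interpolation then changes each surface tension by $O(\varepsilon)$. With this constraint the region $x<\varepsilon$ contributes equally to both, so that

$$\gamma_{sv}-\gamma_{sl}=G_-(\varepsilon)-G_+(\varepsilon)+O(\varepsilon),\qquad G_\pm=\inf\int_\varepsilon^\infty\left(\tfrac12\varphi'^2+U\right)dx .\tag{26}$$

The infima are taken with $\varphi(\varepsilon)=0$ and $\varphi(\infty)=\pm1$, and depend neither on $\tau$ nor on $g$. Letting $\tau\to0$ and then $\varepsilon\to0$ shows that $\theta_c$ exists and depends on $\kappa$ alone. Equation (22) gives $\theta_c<\pi$.

For the monotonicity, take the same $g$ at $\kappa<\kappa'\le\kappa^*$, with $u_c<w_0$ at both values. Replace the wall-liquid minimizer at $\kappa$ by its pointwise minimum with the wall-vapor minimizer at $\kappa'$, and replace the latter by the pointwise maximum. The sum of the energies does not increase, so

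$$\gamma_{sv}(\kappa)+\gamma_{sl}(\kappa')\le\gamma_{sl}(\kappa)+\gamma_{sv}(\kappa').$$

Thus $\cos\theta_c$ is nondecreasing, and it suffices to show that it is negative at $\kappa^*$, where $a=1/\sqrt3$.

Since $U\ge\frac12(1-\varphi^2)^2$ for $0\le\varphi\le1$, we have $G_+\ge\int_0^1(1-\varphi^2)\,d\varphi=2/3$. For $G_-$ we use the trial function $\varphi=p-\sqrt{1+p^2}$, adjusted near $\varepsilon$, which cancels the first square in $U$. With $x=a\tan\vartheta$ it is $\varphi=-\tan(\vartheta/2)$, and the integrals are elementary:

$$G_-\le\frac{2a}{3}+\frac{\pi-8/3}{4a}+O(\varepsilon)<0.591+O(\varepsilon).\tag{27}$$

This is less than $2/3$, which completes (D).

We now apply these results to Ne and Ar. In the uniform fluid the functional of Ref. [18] reduces to Percus-Yevick theory. With $\eta=\pi\rho d^3/6$,

$$\frac{1}{k_BT}\frac{d\mu_{HS}}{d\eta}=\frac{(1+2\eta)^2}{\eta(1-\eta)^4}.$$

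The critical point lies at the minimum of this function, $\eta_c=(\sqrt{73}-7)/12=0.1287$. There $\alpha=11.16\,k_BT_cd^3$, and $c_{HS}=-2.743+1.517\,(r/d)-0.176\,(r/d)^3$ for $r<d$. Equation (2) gives $\alpha=(32\pi/9)\epsilon_{LJ}d^3\lambda^{-1/2}$, and it contributes $\frac9{14}\alpha\lambda^{1/3}d^2$ to $K$. Hence

$$K=(7.175\,\lambda^{1/3}-0.665)\,k_BT_cd^5,\qquad b=30.9\,k_BT_cd^9,\qquad C_0=4\eta_c\epsilon_{LJ}d^3 .\tag{28}$$

The resulting thresholds are listed in Table I and compared with the *ab initio* coefficients in Table II.

All these systems have $\kappa$ comparable with $\kappa^*=0.770$. Ne/Li is above the threshold. Within this functional, no revision of the short-range Ne-Li interaction can produce nonwetting up to $T_c$, the behavior suggested by the MC simulations [7,8]. For Ar on Li and Na the exponent $2/y$ is about 3, and for Ne on Na and Rb it is larger still, if they are below the threshold at all. The value 2, which belongs to the ordinary surface critical point [11,15], is recovered only as $C_3\to C_0$.

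The nonwetting case (D) is realized by ordinary potentials, so the threshold $C^*$ cannot be lowered. Take a 9-3 potential with $C_0<C_3\le C^*$ and let $D\to0$. Its repulsive wall becomes soft and moves to $z\gg d$, so the gradient expansion already holds where the repulsion has made $w$ large and negative. The total field there and beyond is less than $\kappa/x^3$, and the maximum principle keeps the critical profile below the exact solution $w_-/x$. Thus equal ranges of the wall-fluid and fluid-fluid forces [16] do not guarantee critical-point wetting when $D$ and $C_3$ are independent. What guarantees it is Eq. (10). Likewise, the criterion of Cheng *et al.* [22], which predicts wetting for every attractive well, is right on this point only above $C^*$.

Our results also bear on Ne/Cs. For the weakened potential of Ref. [9], the computed contact angles were $94^\circ$, $84^\circ$ and $64^\circ$ at 38, 40 and 42 K, and the system was reported to be nonwetting at all temperatures. Apart from the borderline case $u_c=w_0$, statements (A) and (D) leave two possibilities. Either there is a wetting transition, with prewetting, closer to $T_c$ than that calculation could resolve, or the angle passes through a minimum and becomes obtuse again. A single profile computed at the critical point would decide between them. If $C_3\le C^*$, one need only check whether $z[\rho(z)-\rho_c]/A$ lies above or below $w_0$ at large $z$.

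Finally, we stress the limits of this work. It is asymptotic near $T_c$, and does not revise the numerical values of $T_w$ found in Refs. [5,10] well below $T_c$. Like those calculations, it neglects critical fluctuations. With three-dimensional Ising exponents the marginal power of $z$ is about 2.48 instead of 3, so the effective $\kappa$ of a real fluid should decrease slowly inside the fluctuation region. The temperatures described by Eq. (12) lie deep in that region, and that law should be regarded as a property of DF theory. Contact-angle measurements for Ne on Rb and Cs in the last kelvin below $T_c$ would show how much of the mean-field behavior survives.

## REFERENCES

[1] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[2] C. Ebner and W. F. Saam, Phys. Rev. Lett. **38**, 1486 (1977).

[3] J. E. Rutledge and P. Taborek, Phys. Rev. Lett. **69**, 937 (1992); E. Cheng *et al.*, Phys. Rev. Lett. **70**, 1854 (1993).

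[4] G. B. Hess, M. J. Sabatini and M. H. W. Chan, Phys. Rev. Lett. **78**, 1739 (1997).

[5] F. Ancilotto and F. Toigo, Phys. Rev. B **60**, 9019 (1999).

[6] A. Chizmeshya, M. W. Cole and E. Zaremba, J. Low Temp. Phys. **110**, 677 (1998).

[7] M. J. Bojan, G. Stan, S. Curtarolo, W. A. Steele and M. W. Cole, Phys. Rev. E **59**, 864 (1999).

[8] S. Curtarolo, G. Stan, M. J. Bojan, M. W. Cole and W. A. Steele, Phys. Rev. E **61**, 1670 (2000).

[9] F. Ancilotto, S. Curtarolo, F. Toigo and M. W. Cole, Phys. Rev. Lett. **87**, 206103 (2001).

[10] S. A. Sartarelli, L. Szybisz and I. Urrutia, Phys. Rev. E **79**, 011603 (2009); S. A. Sartarelli and L. Szybisz, Papers in Physics **1**, 010001 (2009).

[11] H. Nakanishi and M. E. Fisher, Phys. Rev. Lett. **49**, 1565 (1982).

[12] M. P. Nightingale and J. O. Indekeu, Phys. Rev. B **32**, 3364 (1985).

[13] C. Ebner and W. F. Saam, Phys. Rev. B **35**, 1822 (1987).

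[14] R. Evans, M. C. Stewart and N. B. Wilding, Proc. Natl. Acad. Sci. USA **116**, 23901 (2019).

[15] A. O. Parry and A. Malijevský, Phys. Rev. Lett. **131**, 136201 (2023).

[16] A. Malijevský and A. O. Parry, Phys. Rev. E **109**, 024802 (2024).

[17] P. G. de Gennes, C. R. Acad. Sci. Paris II **292**, 701 (1981); L. Peliti and S. Leibler, J. Phys. C **16**, 2635 (1983).

[18] E. Kierlik and M. L. Rosinberg, Phys. Rev. A **42**, 3382 (1990).

[19] S. Dietrich and M. Napiórkowski, Phys. Rev. A **43**, 1861 (1991).

[20] E. H. Hauge and M. Schick, Phys. Rev. B **27**, 4288 (1983); S. Dietrich and M. Schick, Phys. Rev. B **31**, 4718 (1985).

[21] D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D **80**, 125005 (2009).

[22] E. Cheng, M. W. Cole, W. F. Saam and J. Treiner, Phys. Rev. Lett. **67**, 1007 (1991).

## TABLES

**TABLE I.** Threshold $C^*$ from Eqs. (10) and (28). The values of $d$ and $\lambda$ are those fitted in Ref. [5] at the highest tabulated temperature, and $T_c$ is the critical temperature of the functional with these values. The last three columns are in K Å$^3$.

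| Gas | $\epsilon_{LJ}$ (K) | $d$ (Å) | $\lambda$ | $T_c$ (K) | $C_0$ | $KA$ | $C^*$ |
|---|---|---|---|---|---|---|---|
| Ne | 33.9 | 2.598 | 0.5695 | 45.0 | 306 | 2440 | 2180 |
| Ar | 119.8 | 3.202 | 0.5923 | 155.8 | 2020 | 16150 | 14450 |

**TABLE II.** Tail strengths of the alkali surfaces. $C_3$ is reconstructed from the reduced well depths and ranges in Table I of Ref. [8]. Those entries are rounded to one decimal, and the intervals below reflect only this rounding.

| Gas/Surface | $C_3$ ($10^3$ K Å$^3$) | $\kappa$ | Relative to $C^*$ | $2/y$ |
|---|---|---|---|---|
| Ne/Li | 3.0 | 0.94–1.29 | above | – |
| Ne/Na | 2.2 | 0.65–0.93 | undecided | $>4.4$ if below |
| Ne/Rb | 2.1 | 0.60–0.88 | undecided | $>3.7$ if below |
| Ar/Li | 10 | 0.39–0.61 | below | 2.5–3.9 |
| Ar/Na | 10 | 0.40–0.61 | below | 2.5–3.9 |
| Ar/Rb | 7.0 | 0.23–0.39 | below | 2.2–2.5 |
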